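\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\cube}{\mathrm{Q}}
\newcommand{\fr}{\square}
\newcommand{\I}{\mathcal{I}^u}
\newcommand{\V}{\mathcal{V}^u}
\newcommand{\bad}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of local uniqueness for the vacant set of\\
random interlacements with small intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacant set of random interlacements on $\Z^d$, $d\geq 3$, percolates when the
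intensity is small. Drewitz, R\'ath and Sapozhnikov \cite{DRS} showed that at small
intensity its macroscopic cluster is also locally unique, up to an event of stretched
exponentially small probability.

We give a short proof of their theorem. Its only inputs are the order of decay of the
Green function and the description of the interlacement in a finite set by a Poisson
number of random walks. It needs no decoupling inequality, no estimate on local times,
and no theorem on the connectedness of boundaries.
\end{abstract}

\section{Introduction}

The random interlacement $\I$ at level $u\geq 0$, constructed by Sznitman \cite{Sz10},
is the set of sites of $\Z^d$, $d\geq 3$, covered by a Poissonian family of random walk
trajectories with density proportional to $u$. Its distribution is determined by
\begin{equation}\label{eq:law}
\P[\I\cap K=\emptyset]=e^{-u\,\capa(K)},\qquad K\subset\Z^d\text{ finite}.
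\end{equation}
The complement $\V=\Z^d\setminus\I$ is called the vacant set. There is a threshold
$u_*\in(0,\infty)$ such that, almost surely, $\V$ has no infinite component if $u>u_*$
and exactly one if $u<u_*$; see \cite{Sz10,SS} for the threshold and \cite{T09} for
uniqueness.

We give a new proof of the following result of Drewitz, R\'ath and Sapozhnikov
\cite[Theorem~1.1]{DRS}. They state it with an unspecified exponent $c(d)>0$ in place of
$1/4$.

\begin{theorem}[Local uniqueness for $\V$]\label{thm:main}
Let $d\geq 3$. There are $u_1>0$ and $C<\infty$, depending only on $d$, such that
whenever $0\leq u\leq u_1$ and $n\geq 1$,
\begin{equation}\label{eq:exist}
\P\big[\ball(0,n)\text{ meets the infinite component of }\V\big]\geq 1-Ce^{-n^{1/4}}
\end{equation}
and
\begin{equation}\label{eq:unique}
\P\left[\begin{array}{c}
\text{all connected subsets of $\V\cap\ball(0,n)$ of diameter $\geq n/10$}\\
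\text{lie in the same component of $\V\cap\ball(0,2n)$}
\end{array}\right]\geq 1-Ce^{-n^{1/4}}.
\end{equation}
\end{theorem}

Local uniqueness at small intensity was first obtained for $d\geq 5$ by Teixeira
\cite{T11}, using cut points of the walk. The proof in \cite{DRS} covers all $d\geq 3$.
It rests on an extension of Sznitman's decoupling inequalities \cite{Sz12} to local
times, on Kesten's theorem on the connectedness of boundaries \cite{Kesten,Timar}, and on
a resampling of trajectories carried out in a sequence of nested shells. Alves and
Sapozhnikov \cite{AS} adapted that strategy to loop soups. Goswami, Rodriguez and
Shulzhenko \cite{GRS} have since proved local uniqueness for every $u<u_*$, by a much
longer argument which builds on \cite{DGRST} and its companion papers. Our method is
limited to small $u$. Closest to it in spirit is R\'ath's elementary proof \cite{Rath}
that $0<u_*<\infty$. That proof gives a bound of the type \eqref{eq:exist} by working in
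a plane, but it does not address \eqref{eq:unique}.

\medskip

Here is an outline of the proof. As in \cite{DRS}, we tile $\Z^d$ by cubes of a fixed
large size. A cube is good if the trajectories enter it a bounded number of times and
miss a thin subset of it, the frame. The frames of good cubes form a vacant network
which every long path approaches many times, and at each approach a vacant path has a
chance to join the network through a tunnel. Three observations make this plan quick to
carry out.
\begin{enumerate}\itemsep2pt
\item[(1)] We condition on the entrance and exit points of \emph{all} cubes at once. The
cubes become independent, so the repeated attempts to join the network are an ordinary
cluster exploration in a product measure.
\item[(2)] Under this conditioning, a cube which is entered many times has its frame hit
with probability at least $1/2$. So, at the price of a factor $2$ per cube, ``bad'' can
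be replaced by ``the frame is hit''. The latter event is within reach of the union bound
over dyadic trees from \cite{Rath}. This removes local times and decoupling.
\item[(3)] To find a dyadic tree in the interface between two large connected sets, one
need not know that the interface is connected. It is enough that it meets the spheres
around each of its points, and this holds because spheres are connected. This removes
Kesten's theorem, planar duality and the shells.
\end{enumerate}

Our contribution lies in these three steps; the other ingredients are borrowed, and are
reproved below. Frames, the estimate showing that they are hard to hit, good cubes and
tunnels are from \cite{DRS}, with small changes. Section~4 of \cite{DRS} proves
conditional independence of the inside and the outside of one set, and decompositions
into independent bridges are standard (see, e.g., \cite{AS}). Dyadic trees go back to
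\cite{Sz12}. Lemma~\ref{l:frames} follows \cite[Section~5]{Rath}, which in turn draws on
\cite{SS,Sz10}. Exploring a cluster after freezing all but an independent part of the
randomness is a device used for the Gaussian free field in \cite{DGRS}. Connectedness of
spheres or annuli is used to locate contacts between large clusters in \cite{BT,DGRS}.

Section~\ref{sec:prelim} states the two facts that we quote and introduces trees.
Section~\ref{sec:coarse} deals with frames and with observation (3).
Section~\ref{sec:cond} contains observations (1) and (2), and Section~\ref{sec:proof}
concludes.

\section{Notation, model, preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Distances and diameters refer to the sup-norm $|\cdot|$, and
$\ball(x,r)=\{y\in\Z^d:|x-y|\leq r\}$. Neighbors, paths and connected sets always refer
to the nearest-neighbor graph. For a finite $K\subset\Z^d$, we write $|K|$ for its
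cardinality and $\partial K$ for the set of its points with a neighbor outside $K$. The
constants $c,C\in(0,\infty)$ depend only on $d$ and may vary from place to place.

\subsection{Simple random walk and random interlacements}\label{sec:model}

Let $P_x$ be the law of simple random walk $X$ started at $x$, and $g(x,y)$ its expected
number of visits to $y$. The first fact that we quote is \cite[Theorem~1.5.4]{Lawler}:
\begin{equation}\label{eq:green}
c\,(1+|x-y|)^{2-d}\leq g(x,y)\leq C\,(1+|x-y|)^{2-d}.
\end{equation}
Let $K$ be finite and non-empty. The strong Markov property at the first visit to $K$
gives
\begin{equation}\label{eq:hit}
P_x[X\text{ visits }K]\cdot\min_{z\in K}\sum_{y\in K}g(z,y)\leq\sum_{y\in K}g(x,y).
\end{equation}
For $x\in K$ put $e_K(x)=P_x[X_t\notin K\text{ for all }t\geq1]$. The measure $e_K$ is
supported on $\partial K$, and its total mass is the capacity $\capa(K)\in(0,|K|]$. Let
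$\widetilde e_K=e_K/\capa(K)$.

The second fact is part of the construction of $\I$ in \cite[Section~1]{Sz10}; see also
\cite[Claim~2.2]{Rath}. Let $N$ be a Poisson variable with mean $u\,\capa(K)$, and let
$X^1,X^2,\dots$ be simple random walks with initial distribution $\widetilde e_K$, all
independent. Then
\begin{equation}\label{eq:local}
\I\cap K\quad\text{has the same law as}\quad K\cap\bigcup_{i\leq N}\mathrm{range}(X^i).
\end{equation}

\subsection{Trees}

We only keep track of the leaves of a dyadic tree, so for us a tree is a finite set.

\begin{definition}
The only \emph{$0$-tree} with root $a\in\Z^d$ is $\{a\}$. For $k\geq1$, a
\emph{$k$-tree} with root $a$ is the union of a $(k-1)$-tree with root $a$ and a
$(k-1)$-tree with root $b$, where $|a-b|=4^k$.
\end{definition}

\begin{lemma}\label{l:trees}
Let $k\geq 0$.
\begin{enumerate}\itemsep1pt
\item[(a)] A $k$-tree $T$ consists of $2^k$ points at mutual distances at least $2$, and
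$\sum_{b\in T\setminus\{a\}}|a-b|^{-1}\leq 3/2$ for every $a\in T$.
\item[(b)] At most $81^{d\,2^k}$ $k$-trees have a given root.
\item[(c)] A non-empty set $S$ contains a $k$-tree if for all $a\in S$ and
$1\leq j\leq k$ there is $b\in S$ with $|a-b|=4^j$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:trees}]
(a) A $(k-1)$-tree lies within distance $4+\dots+4^{k-1}<4^k/3$ of its root, so the two
halves of a $k$-tree are more than $4^k/3$ apart. The claims follow by induction, the
sum being at most $\sum_{j=1}^k2^{j-1}\cdot3\cdot4^{-j}\leq3/2$.

(b) The number $t_k$ in question satisfies $t_0=1$ and
$t_k\leq(2\cdot4^k+1)^d\,t_{k-1}^2\leq9^{dk}\,t_{k-1}^2$. Hence
$2^{-k}\log t_k\leq d\log9\cdot\sum_{j\geq1}j2^{-j}=d\log81$.

(c) By induction on $j\leq k$, every point of $S$ is the root of a $j$-tree contained in
$S$.
\end{proof}

\section{Coarse graining of $\Z^d$}\label{sec:coarse}

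We first define frames and show that $\I$ is unlikely to hit all the frames indexed by a
tree. We then prove two deterministic lemmas. One builds a tunnel inside a cube, and the
other finds a large connected set in the complement of any set which contains no tree.

\subsection{Frames}

Let $R\geq3$ be an integer and $L=2R+1$. The \emph{cubes} $\cube_a=\ball(La,R)$,
$a\in\Z^d$, partition $\Z^d$.

\begin{definition}
The \emph{frame} $\fr_a$ is the set of points $La+x\in\cube_a$ such that
$|x_i|\geq R-1$ for at least two indices $i$.
\end{definition}

From any point of a frame one reaches a corner of the cube, without leaving the frame,
by increasing the numbers $|x_i|$. The corners are joined by the edges of the cube, which
lie in the frame since $d\geq3$. Neighboring cubes have neighboring corners. Thus
\begin{equation}\label{eq:network}
\text{if $G\subset\Z^d$ is connected, then so is $\textstyle\bigcup_{a\in G}\fr_a$.}
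\end{equation}

\begin{lemma}\label{l:frames}
For every $\lambda\geq1$ there are $R\geq3$ and $u_1>0$ such that for all $u\leq u_1$,
all $k\geq0$ and every $k$-tree $T$,
\[
\P[\I\text{ meets }\fr_a\text{ for every }a\in T]\leq(e/\lambda)^{|T|}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:frames}]
Let $a\neq b$ be points of $T$ and $x\in\fr_a$. The frame $\fr_b$ has at most $CR^{d-2}$
points, all at distance at least $L|a-b|-2R\geq R|a-b|$ from $x$. Next, let
$z\in\fr_b$ and $1\leq j\leq R$. Fixing two coordinates which put $z$ in the frame and
varying the other $d-2$, we find at least $j^{d-3}$ points of $\fr_b$ at distance $j$
from $z$. So \eqref{eq:green} gives
\[
\sum_{y\in\fr_b}g(x,y)\leq\frac{C}{|a-b|},\qquad
\sum_{y\in\fr_b}g(z,y)\geq c\sum_{j=1}^R\frac1j\geq c\log R .
\]
By \eqref{eq:hit} and Lemma~\ref{l:trees}(a), a walk started in one of the frames
$\fr_a$, $a\in T$, visits another of them with probability at most $C/\log R$. Choose
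$R$ so that this is at most $1/(2\lambda)$.

Apply \eqref{eq:local} to $K=\bigcup_{a\in T}\fr_a$, and let $\xi_i$ be the number of
these frames visited by $X^i$. By the strong Markov property,
$\P[\xi_i>j]\leq(2\lambda)^{-j}$ for $j\geq0$, whence $\E[\lambda^{\xi_i}]\leq2\lambda$.
Since $\capa(K)\leq L^d|T|$, the probability in the lemma is at most
\[
\lambda^{-|T|}\,\E\big[\lambda^{\xi_1+\dots+\xi_N}\big]
\leq\lambda^{-|T|}\exp\big(2\lambda uL^d|T|\big).
\]
Take $u_1=1/(2\lambda L^d)$.
\end{proof}

For the rest of the paper, $R$ and $u_1$ are those given by Lemma~\ref{l:frames} for
$\lambda=2e^2\cdot81^d$, and $0\leq u\leq u_1$. In particular, $R$ and $u_1$ depend only
on $d$.

\subsection{Two geometric lemmas}

\begin{lemma}\label{l:tunnel}
Let $y\in\partial\cube_a\setminus\fr_a$. There is a connected set
$U\subset\cube_a\setminus\fr_a$, containing $\partial\cube_a\setminus(\fr_a\cup\{y\})$,
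such that $y$ is joined to $\fr_a$ by a path in $\cube_a\setminus U$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:tunnel}]
By symmetry, assume that $a=0$ and $y=(R,y_2,\dots,y_d)$ with $|y_i|\leq R-2$ for
$i\geq2$. The segment $\ell=\{(R-1,t,y_3,\dots,y_d):|t|\leq R\}$ contains a neighbor of
$y$. Its two ends lie in $\fr_0$ and are its only points in $\partial\cube_0$. It
therefore suffices to show that $U=\cube_0\setminus(\fr_0\cup\ell\cup\{y\})$ is
connected.

The set $U$ contains $\ball(0,R-2)$. Any other $x\in U$ has exactly one coordinate of
modulus at least $R-1$, and moving this coordinate towards $0$ leads into
$\ball(0,R-2)$ in one or two steps. This route stays in $U$ unless $x$ has the form
$(R,t,y_3,\dots,y_d)$. In that case, first change $x_3$ by one, keeping
$|x_3|\leq R-2$. The new point is in $U$ and is not of that form.
\end{proof}

\begin{lemma}\label{l:giant}
Let $m=4^k<r$ and $\Lambda=\ball(0,r)$, and suppose that $\bad\subset\Lambda$ contains no
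$k$-tree. Then there is a connected set $G\subset\Lambda\setminus\bad$ such that
\begin{equation}\label{eq:many}
|Y\cap G|\geq\frac{\diam(Y)}{5m}\qquad
\text{for every connected $Y\subset\Lambda$ with $\diam(Y)\geq2m$.}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:giant}]
Call a subset of $\Lambda$ \emph{large} if it is connected and has diameter at least
$2m$. We claim that
\begin{equation}\label{eq:claim}
\begin{array}{c}
\text{if $A$ is large and all its neighbors in $\Lambda\setminus A$ belong to $\bad$,}\\
\text{then $A$ meets every large set.}
\end{array}
\end{equation}
Otherwise $\Lambda\setminus A$ has a large component $D$. Let $S$ be the set of points of
$D$ with a neighbor in $A$, so that $\emptyset\neq S\subset\bad$. Take $a\in S$ and an
integer $1\leq\rho\leq m$, and consider the sphere
\[
\Sigma=\{b\in\Lambda:|a-b|=\rho\}.
\]
It is a union of faces of the rectangular box $\Lambda\cap\ball(a,\rho)$. As $\rho\leq r$,
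it includes at least one face from each opposite pair, and so it is connected. The sets
$D$ and $A\cup\{a\}$ are large and contain $a$, so both meet $\Sigma$. Follow a path in
$\Sigma$ from $D$ to $A$. Its first step out of $D$ lands in $A$, and hence starts in
$S$. Thus $S$ meets $\Sigma$. By Lemma~\ref{l:trees}(c), $S$ contains a $k$-tree. This
contradiction proves \eqref{eq:claim}.

Let $F$ be a face of $\Lambda$. By \eqref{eq:claim}, the component of
$F\cup(\Lambda\setminus\bad)$ which contains $F$ meets the opposite face. So
$\Lambda\setminus\bad$ contains a path from the opposite face to a neighbor of $F$. Let
$G$ be the component of $\Lambda\setminus\bad$ containing this path. Its diameter is at
least $2r-1\geq2m$, so by \eqref{eq:claim} again, $G$ meets every large set.

Now let $Y$ be large. No component of $Y\setminus G$ is large, so every point of $Y$ is
within distance $2m$ of $Y\cap G$. The projection of $Y$ to some coordinate axis is an
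interval with $\diam(Y)+1$ points. Hence $(4m+1)|Y\cap G|\geq\diam(Y)$, which gives
\eqref{eq:many}.
\end{proof}

\section{Conditional independence of the cubes}\label{sec:cond}

In this section we cut the walks into excursions inside cubes and identify their law
given their endpoints. We use this law twice: to show that bad cubes rarely contain a
tree, and to show that a tunnel can be opened in every good cube.

Fix an integer $r\geq1$, put
\[
\Lambda=\ball(0,r),\qquad K=\bigcup_{a\in\Lambda}\cube_a=\ball(0,Lr+R),
\]
and realize $\I\cap K$ by the walks $X^1,\dots,X^N$ of \eqref{eq:local}.

\subsection{Excursions}

Delete from each walk all the steps which lead from one cube to another. What remains is
a sequence of finite paths, each inside one cube, which we call \emph{excursions}. For
$a\in\Lambda$, let $\omega_a$ be the list of all excursions in $\cube_a$, and $\nu_a$
their number, which is finite by transience. The list $\omega_a$ determines
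$\V\cap\cube_a$. Observe that
\begin{equation}\label{eq:endpoint}
\begin{array}{c}
\text{each endpoint of an excursion in $\cube_a$ has a neighbor}\\
\text{which is neither in $\cube_a$ nor in $\V\cap K$.}
\end{array}
\end{equation}
This neighbor is the previous or the next position of the walk or, for the starting
point of a walk, a point outside $K$.

Let $\mathcal E$ be the $\sigma$-algebra generated by $N$ and by the first and last
points of the $j$th excursion of $X^i$, for all $i\leq N$ and $j\geq1$. Each $\nu_a$ is
$\mathcal E$-measurable. For $x,y$ in the same cube, let $\beta_{x,y}$ be the probability
measure on paths $\tau$ from $x$ to $y$ in that cube with weights proportional to
$(2d)^{-|\tau|}$, where $|\tau|$ is the number of steps. (The total weight is at most
$g(x,y)<\infty$.)

\begin{lemma}\label{l:product}
Given $\mathcal E$, the excursions are independent, and an excursion from $x$ to $y$ has
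law $\beta_{x,y}$. In particular, the lists $\omega_a$, $a\in\Lambda$, are conditionally
independent.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:product}]
The walks are independent, so it suffices to consider one. Take paths
$\tau_1,\dots,\tau_j$, each inside a cube, and a point $z$. Whether the walk can have
these as its first $j$ excursions, and start the next one at $z$, depends only on $z$
and the endpoints of the paths. If it can, then it does so with probability
$\widetilde e_K(\tau_1(0))\prod_{i\leq j}(2d)^{-|\tau_i|-1}$, and on this event the rest
of the walk has law $P_z$. Hence, given their endpoints and the rest of the walk, the
first $j$ excursions have the stated product law. This law depends only on the endpoints,
and $j$ is arbitrary.
\end{proof}

If $U$ is a connected subset of a cube and $x,y\in U$, then some path from $x$ to $y$ has
range exactly $U$. Up to translation there are finitely many such triples $(U,x,y)$. So
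there is $\delta=\delta(d)\in(0,1)$ such that, for all of them,
\begin{equation}\label{eq:delta}
\beta_{x,y}[\text{the range of the path is }U]\geq\delta .
\end{equation}
Fix an integer $M=M(d)$ with $(1-\delta)^M\leq1/2$.

\subsection{Good vertices}

\begin{definition}
A vertex $a\in\Lambda$ is \emph{good} if $\fr_a\subset\V$ and $\nu_a\leq M$. The
remaining vertices of $\Lambda$ are \emph{bad}, and $\bad$ denotes the set of them.
\end{definition}

\begin{lemma}\label{l:bad}
For every $k\geq0$, \ $\P[\bad\text{ contains a $k$-tree}]\leq|\Lambda|\,e^{-2^k}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:bad}]
For every $a\in\Lambda$,
\begin{equation}\label{eq:two}
\P[a\in\bad\mid\mathcal E]\leq2\,\P[\I\text{ meets }\fr_a\mid\mathcal E].
\end{equation}
Indeed, if $\nu_a\leq M$, the two events coincide. If $\nu_a>M$, then by
Lemma~\ref{l:product} and \eqref{eq:delta} with $U=\cube_a$, the right-hand side is at
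least $2(1-(1-\delta)^M)\geq1$.

Let $T\subset\Lambda$ be a $k$-tree. Both events in \eqref{eq:two} are determined by
$\omega_a$. Multiply \eqref{eq:two} over $a\in T$ and take expectations. By
Lemmas~\ref{l:product} and~\ref{l:frames},
\[
\P[T\subset\bad]\leq2^{|T|}\,\P[\I\text{ meets }\fr_a\text{ for every }a\in T]
\leq(2e/\lambda)^{2^k}=(81^d\,e)^{-2^k}.
\]
Now sum over $T$, using Lemma~\ref{l:trees}(b).
\end{proof}

Let $\mathcal F$ be the $\sigma$-algebra generated by $\mathcal E$ and $\bad$, and let
$\gamma=\delta^M$.

\begin{lemma}\label{l:open}
Given $\mathcal F$, the lists $\omega_a$, $a\in\Lambda$, are independent. Moreover, for
$a\in\Lambda$ and $y\in\partial\cube_a$, on the event that $a$ is good and $y$ is not an
endpoint of an excursion,
\[
\P[\,y\text{ is joined to }\fr_a\text{ in }\V\cap\cube_a\mid\mathcal F\,]\geq\gamma .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:open}]
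Given $\mathcal E$, prescribing $\bad$ imposes a separate condition on each $\omega_a$,
so it preserves independence. The inequality is trivial if $y\in\fr_a$. Otherwise take
$U$ from Lemma~\ref{l:tunnel}. The endpoints of the excursions in $\cube_a$ lie in
$\partial\cube_a\setminus(\fr_a\cup\{y\})\subset U$. By Lemma~\ref{l:product} and
\eqref{eq:delta}, given $\mathcal E$, all these $\nu_a\leq M$ excursions stay in $U$ with
probability at least $\delta^M$. When they do, $y$ is joined to $\fr_a$ in
$\V\cap\cube_a$, and $a$ is good. Conditioning further on $a$ being good can therefore
only increase this probability.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the setting of Section~\ref{sec:cond}. An exploration shows that a vacant
cluster which enters many good cubes is likely to reach one of their frames. We then
apply this to the cubes provided by Lemma~\ref{l:giant}.

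\subsection{A large cluster is likely to reach a frame}

For $z\in K$, let $\mathcal C(z)$ be the component of $z$ in $\V\cap K$, which is empty
if $z\in\I$.

\begin{lemma}\label{l:explore}
Let $G$ be an $\mathcal F$-measurable set of good vertices. For all $z\in K$ and all
integers $j\geq0$,
\[
\P\left[\begin{array}{c}
\text{$\mathcal C(z)$ meets more than $j$ of the cubes $\cube_a$, $a\in G$,}\\
\text{but none of the frames $\fr_a$, $a\in G$}
\end{array}\right]\leq(1-\gamma)^j .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:explore}]
Condition on $\mathcal F$, and reveal the lists $\omega_a$ one at a time, starting with
the cube which contains $z$. At each later step, look for neighbors $x,y\in K$ such that
$x$ is joined to $z$ by a vacant path inside the revealed cubes, and $y$ lies in an
unrevealed cube $\cube_a$. If there is no such pair, stop. Otherwise take the first one
in some fixed order and reveal $\omega_a$. When the procedure stops, every cube which
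meets $\mathcal C(z)$ has been revealed.

Call such a step a \emph{trial} if $a\in G$. The trial \emph{succeeds} if $y$ is joined
to $\fr_a$ in $\V\cap\cube_a$, and in that case $\mathcal C(z)$ meets $\fr_a$. In a
trial, $y$ is not an endpoint of an excursion. If $y\in\fr_a$, this holds because the
frame is vacant. If $y\notin\fr_a$, then $x\in\V\cap K$ is the only neighbor of $y$
outside $\cube_a$, and \eqref{eq:endpoint} applies. So by Lemma~\ref{l:open}, each trial
succeeds with probability at least $\gamma$, given all that was revealed before it. On
the event in the lemma there are at least $j$ trials, and all of them fail.
\end{proof}

\subsection{Proof of \eqref{eq:exist} and \eqref{eq:unique}}

By enlarging $C$, we may assume that $n$ exceeds a constant depending only on $d$. Let
$r=\lceil n/L\rceil$, and choose $m=4^k$ with $n^{2/3}\leq m<4n^{2/3}$. Then $m<r$,
$2^k\geq n^{1/3}$ and $\ball(0,n)\subset K\subset\ball(0,2n)$. Let $\mathcal A_n$ be the
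event that
\begin{enumerate}\itemsep1pt
\item[(i)] at most one component of $\V\cap K$ has diameter at least $n/10$, and
\item[(ii)] $\V\cap\ball(0,n)$ contains a path of diameter at least $n/2$.
\end{enumerate}
This event depends only on $\V\cap K$. We show that
\begin{equation}\label{eq:An}
\P[\mathcal A_n^c]\leq e^{-n^{1/4}}.
\end{equation}

Let $\mathcal H$ be the event that $\bad$ contains no $k$-tree. On $\mathcal H$, choose
$G$ as in Lemma~\ref{l:giant}, as a function of $\bad$. Off $\mathcal H$, put
$G=\emptyset$. By \eqref{eq:network}, $W=\bigcup_{a\in G}\fr_a$ is a connected subset of
$\V\cap K$.

Suppose that $\mathcal H$ occurs. By \eqref{eq:many}, $G$ meets $\ball(0,m)$ and every
face of $\Lambda$. So $W$ joins $\ball(0,Lm+R)\subset\ball(0,n/2)$ to $\partial K$, and
(ii) holds. If (i) fails, then some $\mathcal C(z)$ of diameter at least $n/10$ is
disjoint from $W$. The set $Y=\{a\in\Lambda:\cube_a\cap\mathcal C(z)\neq\emptyset\}$ is
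connected and has diameter at least $n/(10L)-1\geq2m$. By \eqref{eq:many},
$|Y\cap G|>cn^{1/3}$. Lemma~\ref{l:bad}, Lemma~\ref{l:explore} and a union bound over $z$
now give
\[
\P[\mathcal A_n^c]\leq|\Lambda|\,e^{-n^{1/3}}+|K|\,(1-\gamma)^{\lfloor cn^{1/3}\rfloor}.
\]
Since $|\Lambda|\leq|K|\leq Cn^d$, this proves \eqref{eq:An} for large $n$. As (i)
implies the event in \eqref{eq:unique}, we obtain \eqref{eq:unique}.

Finally, suppose that $\mathcal A_{2^in}$ occurs for every $i\geq0$, and let $\pi_i$ be a
path as in (ii) at scale $2^in$. Both $\pi_i$ and $\pi_{i+1}$ lie in $\ball(0,2^{i+1}n)$
and have diameter at least $2^{i+1}n/10$. By (i) at scale $2^{i+1}n$, they are connected
in $\V$. Hence $\pi_0\subset\ball(0,n)$ lies in an infinite component of $\V$. By
\eqref{eq:An}, the event in \eqref{eq:exist} therefore fails with probability at most
\[
\sum_{i\geq0}e^{-(2^in)^{1/4}}\leq Ce^{-n^{1/4}}.
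\]
None of the constants depends on $u\in[0,u_1]$, so Theorem~\ref{thm:main} follows. \qed

\end{document}
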